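\documentclass[11pt]{article}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\parskip=\smallskipamount
\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem*{CONV}{Convention}

\title{A Short Existence Proof for the Willmore Flow\\ of Complete Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of L.-S. Li states that a complete, properly immersed surface in $\bR^n$ whose curvature is small in $L^2$ on all balls of radius $\varrho$ can be moved by the Willmore flow for a time comparable to $\varrho^4$.
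We give a short, self-contained proof.
We double a compact piece of the surface and slow the flow down near the fold.
Then only a nondegenerate equation on a unit ball has to be estimated, and one product inequality does this for all derivatives of the curvature.
\end{abstract}

\section{Introduction}
Let $f:\Sigma^2\to\bR^n$ be an immersion with second fundamental form $A$, and let $H$ and $A^0$ be the trace and the trace-free part of $A$.
The Willmore energy and its $L^2$ gradient are
\begin{align*}
    \mathcal W(f)=\frac12\int_\Sigma|A|^2\dmu,\qquad
    \bW(f)=\Delta H+A^0(e_i,e_j)\inner{A^0(e_i,e_j)}{H},
\end{align*}
where we sum over an orthonormal frame.
A Willmore flow starting at $f_0$ is a family of immersions with
\begin{align}
    \partial_tf=-\bW(f),\qquad f\big|_{t=0}=f_0.\label{flow}
\end{align}

In \cite[Theorem 1.2]{KS02}, Kuwert and Sch\"atzle bounded the lifespan of a closed surface from below in terms of the scale on which its curvature concentrates.
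In \cite{KL12} and \cite{LSS19}, non-compact flows were constructed from entire graphs of small slope and from uniformly regular hypersurfaces, respectively.
In \cite{Li22}, Li carried the lifespan bound over to all complete, properly immersed surfaces.
The purpose of this article is a simpler proof of Li's theorem:

\noindent{\bf Theorem \ref{main}. }{\it
For each $n$ there are constants $\varepsilon_1,c_1>0$ with the following property.
Suppose that $f_0:\Sigma\to\bR^n$ is a smooth, complete, proper immersion of a surface, that $\varrho>0$, and that
\begin{align*}
    \int_{f_0^{-1}(B_\varrho(x))}|A|^2\dmu\leq\varepsilon_1\qquad\text{for all }x\in\bR^n.
\end{align*}
Then \eqref{flow} has a smooth solution on $\Sigma\times[0,T)$ with $T\geq c_1^{-1}\varrho^4$.
This solution satisfies $|f(\cdot,t)-f_0|\leq c(n)\,t^{1/4}$, so it stays proper and complete.
}

Like Li, we close up a compact piece of $\Sigma$ and move it with a variable speed:
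\begin{align}
    \partial_tf=-\theta(f)^4\,\bW(f).\label{slow}
\end{align}
In \cite{Li22} the speed is cut off to zero, and the equation degenerates.
The estimates there have to track the powers of two cutoff functions, and they treat $A$, $\nabla A$, $\nabla^2A$ and the higher derivatives by four different computations.
Solving the degenerate equation takes a further approximation and a further continuation argument.
Two observations remove these steps.

First, the flow never has to be stopped.
If $\theta$ is positive and $|D\theta|\leq\frac12$, then dilating $B_{\theta(x)}(x)$ to the unit ball, \emph{without rescaling time}, turns \eqref{slow} into an equation of the same form with $\frac12\leq\theta\leq\frac32$.
Thus the lifespan has a universal lower bound once the curvature is small on each ball $B_{\theta(x)}(x)$.
Where the surface was closed up, however sharply, we achieve this by letting $\theta$ be a small constant.

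Second, on the unit ball all error terms in the evolution of $\nabla^mA$, for all $m$, are covered by one application of H\"older's inequality (Proposition \ref{product}).
The resulting differential inequality has a constant right-hand side.
We need neither a space-time bound for $\|A\|_\infty^4$, nor Gronwall's lemma, nor an induction on $m$ in the estimates.
The same inequality gives the displacement bound in the theorem, which keeps points of the approximating flows from escaping to infinity when $f_0$ has unbounded curvature.

Apart from the standard structure and variation formulas, we quote only the Michael--Simon inequality and short time existence for parabolic systems on closed manifolds (Theorems \ref{MS} and \ref{parabolic}).
No estimate from \cite{Li22} or \cite{KS02} is assumed, but several ideas are borrowed.
Localized integral estimates combined with a covering and continuity argument come from \cite{KS02}, following \cite{Str85}, and the smoothing rates are those of \cite[Theorem 3.5]{KS01}.
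Interpolation of products by counting derivatives goes back to \cite{Ham82} and \cite{DKS02}; a localized inequality close to Proposition \ref{product}(i) is in \cite{MPWW26}.
Equation \eqref{slow} is the gradient flow of $\int|A^0|^2\dmu$ in the ambient metric $\theta^{-2}g_{\bR^n}$, so the first observation is a relative of Hochard's conformal device for the Ricci flow \cite{Hoc16}.
For closed surfaces, lifespan bounds with the speed $|f|^8$ are in \cite{May15}, and bounds in curved ambient spaces are in \cite{Lin13}.

\section{Conventions}
The following notation is fixed for the whole article.
\begin{itemize}
\item We take $n\geq3$, since $A=0$ and the constant flow solves \eqref{flow} when $n=2$. Balls are open, and $B_r=B_r(0)$.
\item $M$ is a closed surface, possibly disconnected or non-orientable.
\item $g$ and $\mu$ are the induced metric and measure. $\nabla$ is the Levi-Civita connection coupled with the normal connection, $\nabla^\ast$ is its formal adjoint, and $\Delta=-\nabla^\ast\nabla$.
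\item $\phi\ast\psi$ is a universal linear combination of contractions of $\phi\otimes\psi$, and $P_k^m$ is a sum of terms $\nabla^{i_1}A\ast\cdots\ast\nabla^{i_k}A$ with $i_1+\cdots+i_k=m$.
\item A \emph{monomial} is a product $|\nabla^{i_1}A|\cdots|\nabla^{i_k}A|$. It has \emph{degree} $k$, \emph{order} $\max_\ell i_\ell$, and \emph{weight} $\sum_\ell(i_\ell+1)$. The empty product $1$ has weight $0$.
\item $c$ is a positive constant depending only on $n$ and on the integer indices in the statement at hand. Any other dependence is displayed.
\end{itemize}
Fix a smooth $\widehat\gamma:\bR^n\to[0,1]$ that equals $1$ on $B_{1/2}$ and $0$ outside $B_1$, and put $\gamma=\widehat\gamma\circ f$.
A smooth function $\theta:\bR^n\to(0,\infty)$ is \emph{admissible} if
\begin{align*}
    \theta(0)=1,\qquad|D\theta|\leq\tfrac12,\qquad|D^j\theta|\leq\sup|D^j\widehat\gamma|\quad\text{for all }j\geq1.
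\end{align*}
In that case $\frac12\leq\theta\leq\frac32$ on $B_1$.

\begin{LEM}\label{rescale}
Let $f$ solve \eqref{slow} with an admissible $\theta\leq1$, let $x\in\bR^n$, and put $r=\theta(x)$.
Then $f^x=(f-x)/r$ solves \eqref{slow} on the same time interval, with the admissible function $\theta^x(y)=\theta(x+ry)/r$.
\end{LEM}
\begin{proof}
We have $\bW(f^x)=r^3\,\bW(f)$, $D^j\theta^x(y)=r^{j-1}D^j\theta(x+ry)$, and $r\leq1$.
\end{proof}

\begin{LEM}\label{chain}
For $u\in C^\infty(\bR^n)$ and $j\geq1$, the norm $|\nabla^j(u\circ f)|$ is at most $c\max_{1\leq i\leq j}|D^iu(f)|$ times a sum of monomials of weight at most $j-1$.
\end{LEM}
\begin{proof}
Regard $Df$ and $\nabla^\ell A$ as $\bR^n$-valued tensors.
By the Gauss and Weingarten formulas, their covariant derivatives are $A$ and $\nabla^{\ell+1}A+A\ast\nabla^\ell A\ast Df$.
By induction, $\nabla^j(u\circ f)$ is a sum of contractions of $D^iu(f)$, $1\leq i\leq j$, with copies of $Df$ and with factors $\nabla^\ell A$ of total weight $j-i$.
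\end{proof}

\section{Inequalities on a fixed surface}
This section concerns a single immersion $f:M\to\bR^n$.
All $L^p$ norms are taken over $[\gamma>0]$, and we estimate everything by the nondecreasing sequence
\begin{align*}
    N_m=\bigg(\sum_{j=0}^m\|\gamma^j\nabla^jA\|_2^2\bigg)^{1/2},\qquad m\geq0.
\end{align*}

\subsection{Interpolation}
\begin{LEM}\label{convex}
If $0\leq i\leq j\leq\ell$ and $i<\ell$, then $N_j\leq c\,N_i^{\frac{\ell-j}{\ell-i}}N_\ell^{\frac{j-i}{\ell-i}}$.
\end{LEM}
\begin{proof}
If $N_0=0$, all $N_j$ vanish, so assume $N_0>0$.
For $j\geq1$, integration by parts gives
\begin{align*}
    \|\gamma^j\nabla^jA\|_2^2\leq c\int_{[\gamma>0]}\gamma^{j-1}|\nabla^{j-1}A|\,\big(\gamma^j|\nabla^jA|+\gamma^{j+1}|\nabla^{j+1}A|\big)\dmu\leq c\,N_{j-1}N_{j+1}.
\end{align*}
Adding $N_{j-1}^2$, we get $N_j^2\leq c\,N_{j-1}N_{j+1}$.
Hence $j\mapsto\log N_j+c\,j^2$ is convex on $\{0,\ldots,\ell\}$ for a suitable $c$, and the claim follows.
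\end{proof}

\subsection{Sobolev inequalities}
\begin{THM}[Michael--Simon \cite{MS73}]\label{MS}
There is a constant $c_n$ such that every Lipschitz function $v$ on a closed immersed surface in $\bR^n$ satisfies
\begin{align*}
    \bigg(\int_Mv^2\dmu\bigg)^{1/2}\leq c_n\int_M\big(|\nabla v|+|H|\,|v|\big)\dmu.
\end{align*}
\end{THM}
For the rest of the section we assume
\begin{align}
    N_0^2=\int_{[\gamma>0]}|A|^2\dmu\leq\varepsilon_0.\label{small}
\end{align}
The number $\varepsilon_0\leq\min\{1,(8c_n^2)^{-1}\}$ will be fixed in Proposition \ref{energy}, and the constants $c$ of this section do not depend on it.
Since $c_n\|H\|_2\leq\frac12$, the mean curvature term can be absorbed:
\begin{align}
    \|v\|_2\leq c\,\|\nabla v\|_1\qquad\text{if $v$ is Lipschitz and vanishes outside }[\gamma>0].\label{sobolev}
\end{align}

\begin{LEM}\label{Lp}
For all integers $j\geq0$ and $q\geq1$,
\begin{align}
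    \|\gamma^{j+1-1/q}\,\nabla^jA\|_{2q}&\leq c\,N_j^{1/q}N_{j+1}^{1-1/q},\label{L2q}\\
    \|\gamma^{j+2}\,\nabla^jA\|_\infty&\leq c\,(N_jN_{j+1}N_{j+2})^{1/3}.\label{Linf}
\end{align}
\end{LEM}
\begin{proof}
Let $v_q=\gamma^{q(j+1)-1}|\nabla^jA|^q$.
Then $\|v_1\|_2\leq N_j$ and
\begin{align*}
    |\nabla v_{q+1}|\leq c\,v_q\,\big(\gamma^j|\nabla^jA|+\gamma^{j+1}|\nabla^{j+1}A|\big).
\end{align*}
So \eqref{sobolev} gives $\|v_{q+1}\|_2\leq c\,\|v_q\|_2N_{j+1}$.
Therefore $\|v_q\|_2\leq c\,N_jN_{j+1}^{q-1}$, which is \eqref{L2q}.

For \eqref{Linf} we use the classical level set argument.
Let $v=\gamma^{j+2}|\nabla^jA|$, suppose $S=\max v>0$, and put $h(\lambda)=\int_M(v-\lambda)_+\dmu$.
For almost every $\lambda\in(0,S)$ we have $-h'(\lambda)=\mu([v>\lambda])$, so \eqref{sobolev} and H\"older's inequality give
\begin{align*}
    0<h\leq(-h')^{1/2}\,\|(v-\lambda)_+\|_2\leq c\,(-h')^{5/4}\,\|\nabla v\|_4.
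\end{align*}
Thus $1\leq c\,\|\nabla v\|_4^{4/5}(-h^{1/5})'$.
Integrating over $[S/2,S]$ and using $h(S/2)\leq2\|v\|_2^2/S$, we find $S^3\leq c\,\|v\|_2\|\nabla v\|_4^2$.
Finally, $\|v\|_2\leq N_j$, and $\|\nabla v\|_4^2\leq c\,N_{j+1}N_{j+2}$ by \eqref{L2q} with $q=2$.
\end{proof}

\subsection{The product inequality}
\begin{DEF}
Let $m\geq0$. An \emph{$m$-error} is an integral $\int_{[\gamma>0]}\gamma^{w-2}\,\Pi\dmu$, where $\Pi$ is a monomial of degree at least $2$, order at most $m+2$ and weight $w\leq2m+6$, other than $|\nabla^{m+2}A|^2$.
\end{DEF}

\begin{PROP}\label{product}
Assume \eqref{small}, and let $I$ be an $m$-error.
\begin{enumerate}[label=(\roman*)]
\item $I\leq c\,N_0^{1/(m+2)}\,(1+N_{m+2}^2)$.
\item If $N_1\leq K$, then $I\leq\eta\,N_{m+2}^2+c(\eta,K)$ for every $\eta>0$.
\end{enumerate}
\end{PROP}
\begin{proof}
Write $\Pi=|\nabla^{i_1}A|\cdots|\nabla^{i_k}A|$ with $i_1\geq\cdots\geq i_k$, and put $q=k-1$ and $\sigma=\frac{w-2}{m+2}\in[0,2]$.
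Because $|\nabla^{m+2}A|^2$ is excluded, we have $i_2\leq m+1$, and
\begin{align}
    k\geq3\qquad\text{or}\qquad\sigma\leq2-\tfrac1{m+2}.\label{alternative}
\end{align}
Put the first factor in $L^2$ and the others in $L^{2q}$. By \eqref{L2q},
\begin{align}
    I\leq\|\gamma^{i_1}\nabla^{i_1}A\|_2\prod_{\ell=2}^k\|\gamma^{i_\ell+1-1/q}\,\nabla^{i_\ell}A\|_{2q}
    \leq c\,N_{i_1}\prod_{\ell=2}^kN_{i_\ell}^{1/q}N_{i_\ell+1}^{1-1/q}.\label{holder}
\end{align}
In the last expression all indices are at most $m+2$, the exponents add up to $k$, and the indices multiplied by their exponents add up to $w-2$.

(i) Interpolating each factor between $N_0$ and $N_{m+2}$ by Lemma \ref{convex}, we get $I\leq c\,N_0^{k-\sigma}N_{m+2}^\sigma$.
Here $N_0\leq1$, and $k-\sigma\geq\frac1{m+2}$ by \eqref{alternative}.

(ii) Interpolate between $N_1$ and $N_{m+2}$ instead.
Together with $N_0\leq1$, this gives
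\begin{align*}
    N_j\leq c(K)\,N_{m+2}^{(j-1)_+/(m+1)},\qquad0\leq j\leq m+2.
\end{align*}
This exponent is at most $\frac j{m+2}$, and strictly smaller if $0<j<m+2$.
Hence $I\leq c(K)N_{m+2}^{\sigma'}$ with $0\leq\sigma'\leq\sigma$.
If $k\geq3$, then $N_{i_2}$ and $N_{i_2+1}$ both have positive exponents in \eqref{holder}, and one of the two indices lies strictly between $0$ and $m+2$, so $\sigma'<\sigma$.
By \eqref{alternative}, $\sigma'<2$ in every case, and Young's inequality finishes the proof.
\end{proof}

\section{Evolution equations}
Here we start the flow \eqref{slow} on a closed surface and compute how $\nabla^mA$ evolves.
We use the following case of the classical existence theorem for parabolic systems; see \cite[Theorem 1.1]{Hua15}.

\begin{THM}\label{parabolic}
Let $\mathcal P$ be a smooth, possibly nonlinear, fourth-order differential operator, defined on the $C^4$-small sections of a Euclidean vector bundle over a closed Riemannian manifold.
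Suppose that its linearization at $0$ has principal part $-b\,\Delta^2$ with a positive function $b$.
Then $\partial_tu=\mathcal P(u)$, $u|_{t=0}=0$, has a smooth solution on some interval $[0,t_0]$, $t_0>0$.
\end{THM}

\begin{LEM}\label{start}
If $\theta$ is admissible, then every smooth immersion $F:M\to\bR^n$ is the initial value of a smooth solution of \eqref{slow} for a short time.
\end{LEM}
\begin{proof}
For a small normal field $u$ along $F$, let $\tilde f=F+u$, and let $\pi$ be the projection onto the normal space of $F$ along the tangent plane of $\tilde f$.
Up to terms of lower order, $\bW(\tilde f)$ is the normal part of $g^{ij}g^{k\ell}\partial_i\partial_j\partial_k\partial_\ell\tilde f$.
So Theorem \ref{parabolic} applies to $\mathcal P(u)=-\theta(\tilde f)^4\,\pi\bW(\tilde f)$, with $b=\theta(F)^4$.
The solution satisfies $\partial_t\tilde f=-\theta(\tilde f)^4\bW(\tilde f)+D\tilde f(X)$ for a smooth time-dependent vector field $X$ on $M$.
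Composing $\tilde f$ with the flow of $-X$ gives a solution of \eqref{slow}.
\end{proof}

\begin{LEM}\label{evolution}
Let $f$ solve \eqref{slow} with $\theta$ admissible, and put $a=\theta(f)^4$ and $\phi=\nabla^mA$. Then
\begin{align*}
    \partial_t^\perp\phi=-a\,\nabla^\ast\nabla^\ast\nabla^2\phi+\nabla a\ast\nabla^3\phi+E,
\end{align*}
where, on $[\gamma>0]$, $|E|$ is at most $c$ times a sum of monomials of positive degree, order at most $m+2$ and weight at most $m+5$.
\end{LEM}
\begin{proof}
For a normal velocity $V=\partial_tf$ and a normal-valued tensor $\psi$, the variation formulas \cite[Section 2]{KS02} read
\begin{gather*}
    \partial_tg=-2\inner AV,\qquad\partial_t^\perp A=\nabla^2V+A\ast A\ast V,\\
    \partial_t^\perp\nabla\psi=\nabla\partial_t^\perp\psi+\nabla A\ast V\ast\psi+A\ast\nabla V\ast\psi.
\end{gather*}
By induction, $\partial_t^\perp\phi=\nabla^{m+2}V+\sum_{j=0}^mP_2^{m-j}\ast\nabla^jV$.
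By the equations of Codazzi, Gauss and Ricci, $\nabla^{m+4}A$ is totally symmetric up to terms $P_3^{m+2}$.
Both $\nabla^{m+2}\Delta H$ and $\nabla^\ast\nabla^\ast\nabla^2\phi$ are double traces of this tensor, so they differ by $P_3^{m+2}$.
Inserting $V=-a\,(\Delta H+P_3^0)$, we obtain
\begin{align*}
    \partial_t^\perp\phi+a\,\nabla^\ast\nabla^\ast\nabla^2\phi
    =\sum_{j=1}^{m+2}\nabla^ja\ast\nabla^{m+4-j}A+\sum_{j=0}^{m+2}\nabla^ja\ast P_3^{m+2-j}+\sum_{j=0}^m\nabla^ja\ast P_5^{m-j}.
\end{align*}
The term $j=1$ of the first sum is $\nabla a\ast\nabla^3\phi$.
The others have the stated bound by Lemma \ref{chain}.
\end{proof}

\section{The energy estimate}
We now derive one differential inequality for all of the quantities
\begin{align*}
    Y_m=\int_M\gamma^{2m+4}|\nabla^mA|^2\dmu\leq N_m^2.
\end{align*}

\begin{PROP}\label{energy}
One can fix $\varepsilon_0=\varepsilon_0(n)>0$ so that the following holds.
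Let $f$ solve \eqref{slow} on $M$ with $\theta$ admissible.
At any time when \eqref{small} holds,
\begin{align*}
    \frac{\mathrm d}{\mathrm dt}Y_m+\frac1{16}N_{m+2}^2\leq
    \begin{cases}
        c&\text{if }m\leq4,\\
        c(K)&\text{if $m$ is arbitrary and }N_1\leq K.
    \end{cases}
\end{align*}
\end{PROP}
\begin{proof}
Let $s=2m+4$, and keep the notation $a$, $\phi$, $V$ from above. We have
\begin{align*}
    \frac{\mathrm d}{\mathrm dt}Y_m=\int_M\Big(2\gamma^s\big\langle\phi,\partial_t^\perp\phi\big\rangle+s\gamma^{s-1}D\widehat\gamma(V)\,|\phi|^2+\gamma^sA\ast V\ast\phi\ast\phi\Big)\dmu.
\end{align*}
On $[\gamma>0]$ we know that
\begin{align*}
    \tfrac1{16}\leq a\leq c,\quad|\nabla a|+|\nabla\gamma|\leq c,\quad|\nabla^2a|+|\nabla^2\gamma|\leq c\,(1+|A|),\quad|V|\leq c\,(|\nabla^2A|+|A|^3).
\end{align*}
Insert Lemma \ref{evolution}.
The leading term becomes $-2\int\langle\nabla^2(a\gamma^s\phi),\nabla^2\phi\rangle\dmu$, and one integration by parts bounds the term with $\nabla^3\phi$ by $c\int|\nabla(\gamma^s\nabla a\otimes\phi)|\,|\nabla^2\phi|\dmu$.
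Expanding the derivatives,
\begin{align*}
    \frac{\mathrm d}{\mathrm dt}Y_m+\frac18\int_M\gamma^s|\nabla^2\phi|^2\dmu
    &\leq c\int_M\big(\gamma^{s-1}|\nabla\phi|+\gamma^{s-1}|A|\,|\phi|+\gamma^{s-2}|\phi|\big)\,|\nabla^2\phi|\dmu\\
    &\quad+c\int_M\Big(\gamma^s|E|\,|\phi|+\big(\gamma^{s-1}+\gamma^s|A|\big)\big(|\nabla^2A|+|A|^3\big)|\phi|^2\Big)\dmu.
\end{align*}
Each monomial on the right has degree at least $2$ and order at most $m+2$, and it contains $|\phi|$ or $|\nabla\phi|$ as a factor.
Those multiplied by $\gamma^{s-i}$ have weight $w\leq2m+6-i$, so that $\gamma^{s-i}\leq\gamma^{w-2}$.
The right-hand side is therefore at most $c$ times a sum of $m$-errors.
The integral on the left is the last summand of $N_{m+2}^2$, and the other summands are $m$-errors themselves.
Thus
\begin{align*}
    \frac{\mathrm d}{\mathrm dt}Y_m+\frac18N_{m+2}^2\leq c\sum I,
\end{align*}
where $I$ runs over the finitely many $m$-errors.
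By Proposition \ref{product}(i), we can fix $\varepsilon_0$ so small that $c\sum I\leq\frac1{16}(1+N_{m+2}^2)$ for $m=0,\ldots,4$.
For arbitrary $m$, apply Proposition \ref{product}(ii) with a small $\eta$.
\end{proof}

\section{A priori estimates and existence}
In this last section we apply Proposition \ref{energy} on every ball $B_{\theta(x)}(x)$.
This yields a uniform lifespan for \eqref{slow} on closed surfaces, and the theorem follows by doubling.

\begin{CONV}
From now on,
\begin{align}
    \theta(x)=\delta+(1-\delta)\,\widehat\gamma(x/R),\qquad0<\delta\leq1,\quad R\geq R_0:=1+2\sup|D\widehat\gamma|.\label{theta}
\end{align}
This function is admissible and takes values in $[\delta,1]$. It equals $1$ on $B_{R/2}$ and $\delta$ outside $B_R$.
The constants $c$ are independent of $\delta$ and $R$.
We write $Y_m(x,t)$ and $N_m(x,t)$ for the quantities $Y_m$ and $N_m$ of the rescaled immersion $f^x(\cdot,t)$ of Lemma \ref{rescale}.
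\end{CONV}

A ball $B_r(x)$ with $r=\theta(x)$ is covered by at most $c$ balls $B_{r/4}(y)$ with $y\in B_r(x)$.
For such $y$ we have $r/2\leq\theta(y)\leq3r/2$.
So the two scales are comparable, and $\widehat\gamma\circ f^y=1$ on $f^{-1}(B_{r/4}(y))$.
It follows that
\begin{align}
    N_m(x,t)^2\leq c\sum_{j=0}^m\ \sup_{|y-x|\leq1}Y_j(y,t).\label{cover}
\end{align}

\begin{PROP}\label{apriori}
Let $f:M\times[0,T)\to\bR^n$ solve \eqref{slow}, where $T\leq1$, and assume $N_0(x,t)^2\leq\varepsilon_0$ for all $x$ and $t$. Then:
\begin{enumerate}[label=(\roman*)]
\item $Y_0(x,t)\leq Y_0(x,0)+c_0t$, where $c_0=c_0(n)$.
\item $|f(p,t)-f(p,0)|\leq c\,t^{1/4}$.
\item If $x=f(p,t)$, and $N_{m+2}(y,0)\leq\alpha$ whenever $|y-x|\leq2$, then $\theta(x)^{m+1}|\nabla^mA|(p,t)\leq c(\alpha)$.
\end{enumerate}
\end{PROP}
\begin{proof}
By Lemma \ref{rescale}, Proposition \ref{energy} applies to every $f^x$. Its case $m=0$ gives (i).

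(ii) Let $1\leq m\leq4$. Lemma \ref{convex} gives $Y_m\leq N_m^2\leq c\,N_{m+2}^{2m/(m+2)}$, and hence
\begin{align*}
    \partial_tY_m\leq c-c^{-1}\,Y_m^{1+2/m}.
\end{align*}
For large $C=C(n)$, the function $Ct^{-m/2}$ is a strict supersolution on $(0,1]$ and blows up at $t=0$.
So $Y_m\leq Ct^{-m/2}$, and \eqref{cover} gives $N_m\leq c\,t^{-m/4}$ for $0\leq m\leq4$.
Now take $x=f(p,t)$.
By \eqref{Linf}, the curvature of $f^x$ satisfies $|A|\leq c\,t^{-1/4}$ and $|\nabla^2A|\leq c\,t^{-3/4}$ at $(p,t)$.
Thus $|\partial_tf|=\theta(x)\,|\bW(f^x)|\leq c\,t^{-3/4}$ there, and we integrate in time.

(iii) By the first case of Proposition \ref{energy}, $Y_0(y,\cdot)$ and $Y_1(y,\cdot)$ are at most $\alpha^2+c$ for $|y-x|\leq2$.
By \eqref{cover}, $N_1(y,\cdot)\leq c(\alpha)$ for $|y-x|\leq1$.
For these $y$, the second case gives $Y_j(y,\cdot)\leq c(\alpha)$ for all $j\leq m+2$.
So $N_{m+2}(x,t)\leq c(\alpha)$ by \eqref{cover}, and we apply \eqref{Linf} to $f^x$.
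\end{proof}

Curvature bounds control the parametrization by the usual argument of \cite{Ham82} and \cite{KS02}.

\begin{LEM}\label{coordinates}
Let $U$ be a relatively compact open subset of a coordinate chart.
Let $f$ solve \eqref{slow} on $U\times[0,T)$, where $T\leq1$ and $f(\cdot,0)$ is a smooth immersion of the whole chart.
Suppose that $|\nabla^mA|\leq C_m$ on $U\times[0,T)$ for all $m$.
Then $g^{-1}$, $f$ and each space-time partial derivative of $f$ are bounded there, in terms of $n$, $(C_m)$ and $f(\cdot,0)|_U$ only.
\end{LEM}
\begin{proof}
By Lemma \ref{chain}, $V=\partial_tf$ and all its covariant derivatives are bounded.
The same then holds for the tensors $\partial_tg=-2\inner AV$ and $\partial_t\Gamma=g^{-1}\ast\nabla\partial_tg$, where $\Gamma$ denotes the Christoffel symbols.
In particular, $g(t)$ is uniformly equivalent to $g(0)$.
If the spatial derivatives $\partial^i\Gamma$ are bounded for $i<j$, then converting covariant into partial derivatives bounds $\partial^j\partial_t\Gamma$, and integration in time bounds $\partial^j\Gamma$.
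So all $\partial^j\Gamma$ are bounded.
Lemma \ref{chain}, applied to the coordinate functions of $\bR^n$, now bounds $\partial^jf$ for $j\geq1$.
The bound for $V$ controls $f$ itself, and \eqref{slow} expresses time derivatives through spatial ones.
\end{proof}

\begin{PROP}\label{closed}
There are $\varepsilon_1>0$ and $\tau\in(0,1]$, depending only on $n$, with the following property.
If a smooth immersion $F:M\to\bR^n$ satisfies
\begin{align}
    \int_{F^{-1}(B_{\theta(x)}(x))}|A|^2\dmu\leq2\varepsilon_1\qquad\text{for all }x\in\bR^n,\label{adapted}
\end{align}
then \eqref{slow} has a solution on $M\times[0,\tau)$ that starts at $F$ and has $N_0(x,t)^2\leq\varepsilon_0$ for all $x$ and $t$.
\end{PROP}
\begin{proof}
By Lemma \ref{start}, there is a solution $f$ starting at $F$; take one on an interval $[0,T)$ beyond which it cannot be extended.
The function $Y_0(x,t)$ is continuous and vanishes when $x$ has distance at least $1$ from $f(M,t)$.
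So $e(t)=\sup_xY_0(x,t)$ is continuous.
By \eqref{cover}, $N_0(x,t)^2\leq L\,e(t)$ with $L=L(n)$. Put
\begin{align*}
    \varepsilon_1=\frac{\varepsilon_0}{4L},\qquad\tau=\min\Big\{1,\frac{\varepsilon_1}{c_0}\Big\}.
\end{align*}
Since $\int|A|^2\dmu$ is scale invariant, $e(0)\leq2\varepsilon_1$.
As long as $t<\tau$ and $e$ has not exceeded $4\varepsilon_1$, we have $N_0^2\leq\varepsilon_0$, and Proposition \ref{apriori}(i) gives $e\leq3\varepsilon_1$.
By continuity, $e\leq3\varepsilon_1$ and $N_0^2\leq\varepsilon_0$ on all of $[0,\min\{T,\tau\})$.

Suppose that $T<\tau$.
Since $M$ is compact and $\theta\geq\delta$, Proposition \ref{apriori}(iii) bounds each $\nabla^mA$ on $M\times[0,T)$.
By Lemma \ref{coordinates}, $f$ extends to a smooth family of immersions on $M\times[0,T]$.
Restart the flow at $f(\cdot,T)$ by Lemma \ref{start}.
The two pieces join smoothly, because \eqref{slow} determines all time derivatives at $t=T$.
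This contradicts the choice of $T$.
\end{proof}

\begin{LEM}[Doubling]\label{double}
Let $f_0:\Sigma\to\bR^n$ be a smooth proper immersion, and let $r>0$.
There is a closed immersed surface $F:M\to\bR^n$ such that $F^{-1}(B_r)$ consists of two disjoint copies of $f_0^{-1}(B_r)$, on each of which $F=f_0$.
\end{LEM}
\begin{proof}
By Sard's theorem, there is $\rho>r+2$ such that $\rho^2$ is a regular value of $|f_0|^2$.
As $f_0$ is proper,
\begin{align*}
    M=\{(p,z)\in\Sigma\times\bR:\ |f_0(p)|^2+z^2=\rho^2\}
\end{align*}
is a smooth closed surface, and $Z=[\,|f_0|=\rho\,]$ is a finite union of circles.
Over $Z$, the bundle $T\Sigma$ is framed by a tangent field of $Z$ and the gradient of $|f_0|^2$.
So the normal bundle of $f_0$ is orientable over these circles, and hence trivial over them.
We can therefore choose a smooth normal field $\nu$ along $f_0$ that has no zeros on $Z$ and is supported in $[\,\rho-1<|f_0|<\rho+1\,]$.
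Multiply it by a small constant so that $\rho\,|\nu|\,(1+|A|)<1$, and set
\begin{align*}
    F(p,z)=f_0(p)+z\,\nu(p).
\end{align*}
The component of $DF(X,\zeta)$ tangent to $f_0$ is $Df_0\big(X-z\inner{\nu}{A(X,e_i)}e_i\big)$, which is nonzero if $X\neq0$.
A vector $(0,\zeta)\neq0$ is tangent to $M$ only where $z=0$, that is, over $Z$, and there its image is $\zeta\nu\neq0$.
So $F$ is an immersion.
Over the support of $\nu$, both $|f_0|$ and $|F|$ exceed $\rho-2>r$.
The two copies are thus the parts of $F^{-1}(B_r)$ with $z>0$ and $z<0$.
\end{proof}

\begin{THM}[Existence and lifespan]\label{main}
For each $n$ there are constants $\varepsilon_1,c_1>0$ with the following property.
Suppose that $f_0:\Sigma\to\bR^n$ is a smooth, complete, proper immersion of a surface, that $\varrho>0$, and that
\begin{align*}
    \int_{f_0^{-1}(B_\varrho(x))}|A|^2\dmu\leq\varepsilon_1\qquad\text{for all }x\in\bR^n.
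\end{align*}
Then \eqref{flow} has a smooth solution on $\Sigma\times[0,T)$ with $T\geq c_1^{-1}\varrho^4$.
This solution satisfies $|f(\cdot,t)-f_0|\leq c(n)\,t^{1/4}$, so it stays proper and complete.
\end{THM}
\begin{proof}
Take $\varepsilon_1$ and $\tau$ from Proposition \ref{closed}, and let $c_1=1/\tau$.
By the scaling $f\mapsto\varrho^{-1}f(\cdot,\varrho^4t)$, we may assume $\varrho=1$.

For each large integer $R$, let $F:M\to\bR^n$ be given by Lemma \ref{double} with $r=R+1$.
The image of $|A|^2\dmu$ under $F$ is a finite measure with compact support and no atoms.
So there is $\delta\in(0,1]$ such that all balls of radius $\delta$ have measure at most $\varepsilon_1$.
Define $\theta$ by \eqref{theta} with these $R$ and $\delta$.
Then \eqref{adapted} holds for $|x|>R$, because $\theta(x)=\delta$.
It also holds for $|x|\leq R$, because $B_{\theta(x)}(x)\subset B_1(x)\subset B_{R+1}$, where $F$ consists of two copies of $f_0$.
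Proposition \ref{closed} gives a flow on $M\times[0,\tau)$.
Restricting it to one of the copies, we obtain
\begin{align*}
    f_R:f_0^{-1}(B_R)\times[0,\tau)\to\bR^n,\qquad f_R\big|_{t=0}=f_0.
\end{align*}

Let $U$ be a relatively compact open subset of a chart of $\Sigma$.
By Proposition \ref{apriori}(ii), the sets $f_R(U\times[0,\tau))$ lie in a ball $B_b$ that does not depend on $R$.
For $R\geq2(b+3)$ we have $\theta=1$ on $B_{b+3}$.
Then $f_R$ solves \eqref{flow} on $U\times[0,\tau)$, and
\begin{align*}
    N_m(y,0)^2\leq2\sum_{j=0}^m\int_{f_0^{-1}(B_{b+3})}|\nabla^jA|^2\dmu\,\bigg|_{t=0}\qquad\text{for }|y|\leq b+2.
\end{align*}
The right-hand side is finite because $f_0$ is proper, and it is independent of $R$.
By Proposition \ref{apriori}(iii) and Lemma \ref{coordinates}, the inverse metric and all derivatives of $f_R$ are bounded on $U\times[0,\tau)$, uniformly in $R$.

Cover $\Sigma$ by countably many such $U$.
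By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $f_R$ converges smoothly on compact subsets of $\Sigma\times[0,\tau)$ to a family of immersions $f$ that solves \eqref{flow}.
The bound $|f(\cdot,t)-f_0|\leq c\,t^{1/4}$ passes to the limit.
It shows that each $f(\cdot,t)$ is proper, and a proper immersion is complete.
\end{proof}

\end{document}
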